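\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alem}{Lemma}
\renewcommand{\thealem}{A.\arabic{alem}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Moving and deforming sources and inclusions]{Recovery of moving and deforming sources and inclusions in diffusion equations from a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the determination of a region which moves and changes shape inside a body, from the flux measured on an arbitrary open part of the boundary. When the region carries a source term or a potential of a diffusion equation, we prove that one measurement determines it at all times, provided that its boundary is $C^1$ and its complement is connected. Neither convexity nor knowledge of the initial shape is needed. For subdiffusion equations the same holds for spreading regions and for analytic motions. When the region is an inclusion of different conductivity in the heat equation, we prove uniqueness under a sign condition at the points where the heat flow is tangent to the interface. As a consequence, every smooth moving inclusion with connected complement in dimension $d$ is determined by one suitably chosen measurement, and by $d+1$ generic measurements.
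\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement}
Throughout, $\Omega\subset\R^d$, $d\geq2$, is a bounded connected open set with smooth boundary, $\Gamma$ is a nonempty open subset of $\partial\Omega$, and $Q=(0,T)\times\Omega$. The outward unit normal of any domain is written $\nu$. Let $\A=-\sum_{i,j}\partial_{x_i}(a_{ij}\partial_{x_j})$, where the real matrix $(a_{ij}(x))$ is smooth, symmetric and positive definite on $\overline\Omega$. For $0<\alpha<1$ the symbol $\partial_t^\alpha$ stands for the Caputo derivative, and $\partial_t^1=\partial_t$.

The unknown is a family $D=(D(t))$ of open sets compactly contained in $\Omega$. In our first problem $0<\alpha\leq1$ and
\begin{equation}\label{P1}
\left\{\begin{aligned}
&\partial_t^\alpha u+\A u=\one_{D(t)}(x)\,H(t,x,u)&&\text{in }Q,\\
&u=g\ \text{ on }(0,T)\times\partial\Omega,\qquad u(0,\cdot)=u_0&&\text{in }\Omega,
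\end{aligned}\right.
\end{equation}
with $H$ known. The choice $H=R(t,x)$ gives a source term and $H=-q(t,x)u$ gives a potential. In our second problem $D$ is an inclusion of known constant conductivity $k>0$, $k\neq1$:
\begin{equation}\label{P2}
\left\{\begin{aligned}
&\partial_tu-\operatorname{div}\big((1+(k-1)\one_{D(t)})\nabla u\big)=0&&\text{in }Q,\\
&u=g\ \text{ on }(0,T)\times\partial\Omega,\qquad u(0,\cdot)=u_0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
We ask whether $D$ is determined by $\partial_\nu u$ on $(0,T)\times\Gamma$, for one pair $(u_0,g)$ or for finitely many.

\subsection{Obstructions against uniqueness}
Kian and Yamamoto \cite{KY} point out that a general source $F(t,x)$ cannot be recovered, since $(\partial_t^\alpha+\A)\chi$ is invisible from the boundary for every $\chi\in C_0^\infty(Q)$. One measurement is a function of $d$ variables, and it is natural to look for an unknown of the same size. An evolving interface is such an unknown.

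This count alone does not give uniqueness. If the initial state is not prescribed, steady solutions of \eqref{P1} lead to the inverse problem of potential theory. There, two different plane Jordan domains can have the same potential near infinity \cite{Sa}, and the classical positive results assume that the domains are star-shaped or convex in one direction \cite{No,Is}. We show that a prescribed initial state removes this second obstruction, even though the region is free to move.

\subsection{Motivations}
Two applications are put forward in \cite{KY}: a moving source of heat, and a moving source of contaminant under the ground. In both, the source is usually buried, and its position and shape are unknown. Problem \eqref{P1} describes this situation. Problem \eqref{P2} is the standard model for monitoring an evolving defect by thermography. Here the number of measurements is a real constraint, because the history of a changing body cannot be replayed for each new boundary input.

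\subsection{Known results}
In \cite{KY} the domain is a cylinder, and the unknown is a factor $f(t,x')$ of a source $f(t,x')R(t,x)$, or a potential $q(t,x')$. It does not depend on the axial variable, and $R$ must not vanish on the face where the data are taken. Under these assumptions the authors obtain a reconstruction formula and Lipschitz stability. Lateral data are treated in \cite{IKY} for $\alpha=1$. Janno \cite{Ja} recently proved that a general source is determined if $\alpha$ is irrational and the source is switched off before the measurement. That result does not cover the heat equation, rational orders, or sources which are still active.

For moving sources $f(x-\gamma(t))$, either the orbit $\gamma$ is recovered from a known profile $f$, or the profile from a known orbit \cite{HLY,LHY,Zh}. Unknown supports have been studied when they are fixed \cite{HR} or piecewise constant in time \cite{BD}, and the enclosure method gives information on where and when a source first appears \cite{Ik}. For Newtonian potentials, uniqueness among small perturbations of a given regular domain is classical \cite{Is}.

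For \eqref{P2}, Elayyan and Isakov \cite{EI} proved that a moving inclusion is determined by the Dirichlet-to-Neumann map. Stability and reconstruction from such data are studied in \cite{DV,IKN}. One measurement is known to determine an impenetrable moving cavity \cite{Ve}, by an argument which relies on the boundary condition on the cavity. For penetrable inclusions and one measurement there are local results: see \cite{Be} for parabolic equations and \cite{BFI,AIP} for elliptic ones. We are not aware of an earlier global uniqueness theorem with finitely many measurements for moving inclusions of arbitrary shape, nor of one for moving source regions of arbitrary shape.

\subsection{Preliminary properties}

\begin{defn}\label{adm}
A family $(D(t))_{0\leq t<T}$ is \emph{admissible} if $\Omega\setminus\overline{D(t)}$ is connected for every $t$, and $[0,T)$ can be divided into finitely many intervals $[t',t'')$ on each of which $D(t)=\{x\in\Omega:\varphi(t,x)<0\}$. Here $\varphi$ and $\nabla_x\varphi$ are continuous on $[t',t'']\times\overline\Omega$, $\varphi>0$ on $\partial\Omega$, $\nabla_x\varphi\neq0$ wherever $\varphi=0$, and
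\[
|\varphi(t,x)-\varphi(s,x)|\leq C|t-s|^\rho\quad\text{for some }\rho\in(\alpha/2,1].
\]
The family is \emph{spreading} if $D(s)\subset D(t)$ whenever $s\leq t$ belong to the same interval. It is \emph{analytic} if each $\varphi$ is real analytic near its zero set. It is \emph{smooth} if there is only one interval and $\varphi\in C^\infty([0,T]\times\overline\Omega)$.
\end{defn}

The set $D(t)$ may be empty or disconnected. At the finitely many division points, which are unknown, it may jump and change its topology.

For $f\in L^2(Q)$, let $w=\Res f$ be the weak solution of $\partial_t^\alpha w+\A w=f$ with zero initial and Dirichlet data. It belongs to $L^2(0,T;H^2(\Omega)\cap H_0^1(\Omega))$; see \cite{SY} and the appendix of \cite{KY}. If $w$ and $f$ are extended by zero to $t<0$, then
\begin{equation}\label{weak}
\partial_tI^{1-\alpha}w+\A w=f\quad\text{in }(-\infty,T)\times\Omega,
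\end{equation}
where $I^{1-\alpha}$ is the Riemann--Liouville integral and $I^0$ is the identity. In \eqref{P1} we assume that $H\in C(\overline Q\times\R)$ is uniformly Lipschitz in $u$, and that the solution $u^0$ corresponding to $H=0$ is continuous on $\overline Q$. The solution of \eqref{P1} is the unique continuous solution of
\[
u=u^0+\Res[\one_DH(\cdot,\cdot,u)],
\]
obtained by successive approximations from Lemma \ref{LA}. Since $u^0$ is known, measuring $\partial_\nu u$ amounts to measuring $\partial_\nu(u-u^0)\in L^2((0,T)\times\Gamma)$.

In \eqref{P2} we only consider smooth families. An \emph{experiment} is a pair of smooth functions $(u_0,g)$ on $\overline\Omega$ and $[0,T]\times\partial\Omega$ with $g(0,\cdot)=u_0$ on $\partial\Omega$. The weak solution is continuous on $\overline Q$. For $t>0$, its restrictions $u^i$ and $u^e$ to the inside and the outside of $D$ are smooth up to the interface $\Sigma=\{\varphi=0\}$, where $u^i=u^e$ and $k\partial_\nu u^i=\partial_\nu u^e$. We use the following standard local estimate, which follows by flattening $\Sigma$; see \cite[Ch.~III, \S13 and Ch.~VII]{LSU}.

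\smallskip
\noindent(R) \emph{Let $u$ solve the equation in \eqref{P2} in a cylinder, with a smooth right-hand side $F$. In any smaller cylinder with the same final time, each derivative of $u^i$ and $u^e$ is bounded by $C(\sup|u|+\norm{F}_{C^n})$ for some $n$. The constant depends only on the derivative, on $k$, on the cylinders, on finitely many derivatives of $\varphi$, and on a lower bound for $|\nabla_x\varphi|$ on $\Sigma$.}
\smallskip

With $\nabla'$ denoting the tangential gradient on $\partial D(t)$, we put
\[
N=\partial_\nu u^i,\qquad V=\nabla'u\qquad\text{on }\Sigma\cap\{t>0\}.
\]

\subsection{Main results}

\begin{thm}\label{T1}
Let $0<\alpha\leq1$ and let $D_1,D_2$ be admissible families. If $\alpha<1$, assume that both are spreading or that both are analytic. Let $u_1,u_2$ be the corresponding solutions of \eqref{P1}, and assume that
\begin{equation}\label{nonzero}
H(t,x,u_1(t,x))\neq0\quad\text{for all }(t,x)\in[0,T)\times\Omega.
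\end{equation}
If $\partial_\nu(u_1-u_2)=0$ on $(0,T)\times\Gamma$, then $D_1(t)=D_2(t)$ for all $t\in[0,T)$.
\end{thm}

\begin{cor}\label{C1}
Let $R,q\in C(\overline Q)$ have no zeros. Within the classes of Theorem \ref{T1}, one measurement on $(0,T)\times\Gamma$ determines $D$
\begin{enumerate}
\item[(i)] in the equation $\partial_t^\alpha u+\A u=R\one_D$, for any $(u_0,g)$, in particular for $u_0=g=0$;
\item[(ii)] in the equation $\partial_t^\alpha u+\A u+q\one_Du=0$, for any experiment with $u_0>0$ on $\overline\Omega$ and $g>0$.
\end{enumerate}
\end{cor}

For \eqref{P2}, take $m\geq1$ experiments $(u_{0,l},g_l)$ and let $N_l,V_l$ be computed for the inclusion $D_1$. We consider the following condition at time $t$:
\begin{equation}\label{tang}
\sum_{l=1}^mV_l\cdot\nabla'N_l>0\quad\text{at every point of $\partial D_1(t)$ where }N_1=\dots=N_m=0.
\end{equation}

\begin{thm}\label{T2}
Let $D_1,D_2$ be smooth families, and assume one of the following.
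\begin{enumerate}
\item[(a)] For some $t_1\in(0,T)$, the families coincide on $[0,t_1]$ and \eqref{tang} holds for $t_1\leq t<T$.
\item[(b)] $\Delta u_{0,1}>0$ on $\overline\Omega$, the functions $\partial_\nu u_{0,l}$ have no common zero on $\partial D_1(0)$, and \eqref{tang} holds for $0<t<T$.
\end{enumerate}
If, for each of the $m$ experiments, the solutions of \eqref{P2} for $D_1$ and $D_2$ have the same normal derivative on $(0,T)\times\Gamma$, then $D_1(t)=D_2(t)$ for all $t\in[0,T)$.
\end{thm}

In case (b) nothing is required of the competitor $D_2$ beyond smoothness. The hypotheses can be met for every inclusion.

\begin{cor}\label{C2}
Let $D$ be a smooth family.
\begin{enumerate}
\item[(i)] There is a nonempty set of experiments, open for the norm $\norm{u_0}_{C^2}+\norm{g}_{L^\infty}$, each of which alone determines $D$ among all smooth families.
\item[(ii)] Fix the $d+1$ initial states $|x|^2,x_1,\dots,x_d$. There is a set of compatible boundary data $(g_1,\dots,g_{d+1})$, open for the uniform norm and dense in the $C^\infty$ topology, for which the $d+1$ measurements determine $D$ among all smooth families.
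\end{enumerate}
\end{cor}

\subsection{Comments about the results}
Compared with \cite{KY}, the unknown is now separated from the boundary, it has no invariant direction, and $\Omega$ and $\Gamma$ are arbitrary. Compared with \cite{EI}, the Dirichlet-to-Neumann map is replaced by one or $d+1$ measurements.

For $m=1$, condition \eqref{tang} says that $\nabla u^i$ does not vanish on the interface, and that its integral curves can be tangent to $\partial D_1(t)$ only from outside, with nondegenerate contact. For $k=1$ and $u=x_1$, the quantity $V\cdot\nabla'N$ at a point of tangency is the normal curvature in the direction $e_1$. By (R) and continuity in $k$, the single experiment $u_0=g=x_1$ therefore satisfies \eqref{tang} on $[t_1,T]$ for any moving inclusion with positive principal curvatures, if $k$ is close enough to $1$. For $u_0=|x-x_0|^2$, the initial requirements in (b) hold if $D_1(0)$ is strictly star-shaped about $x_0$.

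Both proofs use causality to turn local uniqueness into global uniqueness. Just after the first time at which two families separate, their interfaces are at a small distance $\ell$. For \eqref{P1} we show that $u_1-u_2$ is then both $O(\ell^2)$ and much larger than $\ell^2$. For \eqref{P2} the difference solves an oblique derivative problem up to a quadratic error. A reduction of this kind appears in the elliptic works \cite{BFI,AIP}, and the role of the sign in \eqref{tang} is familiar from the theory of tangential oblique derivatives \cite{EK}. We absorb the error by interpolation, in the spirit of \cite{SU}. The combination of Runge approximation and a dimension count in Corollary \ref{C2} is similar to that of \cite{AC}.

The results have the following limits. We prove uniqueness and give no stability estimate. For $\alpha<1$ we do not treat a boundary which recedes continuously in a non-analytic way, because the memory term then prevents our use of unique continuation. The sets of experiments in Corollary \ref{C2} depend on $D$, and we do not claim that an arbitrary single experiment determines a conductivity inclusion.

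\subsection{Outline}
Section 2 contains the proofs of Theorem \ref{T1} and Corollary \ref{C1}. Theorem \ref{T2} and Corollary \ref{C2} are proved in Section 3. The Appendix collects the properties of $\Res$ and the unique continuation principle that we need.

\section{Proof of Theorem \ref{T1}}

Fix $x_\Gamma\in\Gamma$. Let $O_1,O_2$ be values of two admissible families, and let $G$ be the component of $\Omega\setminus(\overline{O_1}\cup\overline{O_2})$ whose closure contains $x_\Gamma$. We call a point of $\partial G\cap(\partial O_1\setminus\overline{O_2})$ an \emph{exposed point} of $O_1$, and similarly for $O_2$.

\begin{lem}\label{exposed}
If $O_1$ has no exposed point, then $G=\Omega\setminus\overline{O_2}$ and $O_1\subset O_2$.
\end{lem}
\begin{proof}
A point of $\partial G$ lying in $\Omega\setminus\overline{O_2}$ belongs to $\partial O_1$, and would be exposed. Hence $G$ is open and closed in the connected set $\Omega\setminus\overline{O_2}$. This gives the equality, and then $\overline{O_1}\subset\overline{O_2}$. Each $O_j$ is the interior of its closure.
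\end{proof}

Let $t_0$ be the largest number in $[0,T]$ such that $D_1=D_2$ on $[0,t_0)$, and suppose that $t_0<T$. We will prove that $D_1=D_2$ on $[t_0,t]$ for some $t>t_0$, which is a contradiction. Write $t=t_0+\tau$, with $\tau>0$ so small that each family is given on $[t_0,t]$ by one function $\varphi_j$. We may use the same exponent $\rho$ for both. Constants $c,C>0$ are independent of $\tau$, and $\norm{\cdot}_t$ is the norm of $L^\infty((0,t)\times\Omega)$.

Put $R=H(\cdot,\cdot,u_1)$ and $w=u_1-u_2$. Then $w=\Res f$, where $f=f_0+f_1$ and
\[
f_0=R(\one_{D_1}-\one_{D_2}),\qquad f_1=\one_{D_2}\big(H(\cdot,\cdot,u_1)-H(\cdot,\cdot,u_2)\big),\qquad |f_1|\leq C|w|.
\]
The functions $w$ and $f$ vanish before time $t_0$, and $f(s,\cdot)$ vanishes outside $D_1(s)\cup D_2(s)$. By \eqref{nonzero}, $R$ has a constant sign, and $|R|\geq c$ on the symmetric difference $E(s)$ of $D_1(s)$ and $D_2(s)$ for $t_0\leq s\leq t$. With $v=\Res f_0$, Lemma \ref{LA}(i) gives, for small $\tau$,
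\begin{equation}\label{wv}
\norm{w}_t\leq C\tau^\alpha,\qquad\norm{w-v}_t\leq C\tau^\alpha\norm{w}_t,\qquad\tfrac12\norm{w}_t\leq\norm{v}_t\leq2\norm{w}_t.
\end{equation}

The next lemma says that a discrepancy of one sign is seen from outside.

\begin{lem}\label{sign}
Let $x_*$ be an exposed point for the pair $D_1(t_0),D_2(t_0)$, or any point of $\partial D_1(t_0)$ if the two sets are equal. Put $r=\tau^{\alpha/2}$. There do not exist a fixed ball $B$ centered at $x_*$ and numbers $\theta=\theta(\tau)>0$ such that, for all small $\tau$,
\begin{enumerate}
\item[(i)] $f_0$ does not change sign in $(t_0,t)\times B$;
\item[(ii)] $|E(s)\cap B(x_*,r)|\geq c\theta r^d$ for $t-\tau/2<s<t$;
\item[(iii)] $|E(s)|\leq C\theta$ for $t_0<s<t$, and $\norm{w}_t\leq C\theta r^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that they exist. Let $\nu$ be the outward normal at $x_*$ and put $x=x_*+r\nu$. For a small fixed $\delta$, the segment from $x$ to $x_*+\delta\nu$ is at distance at least $r/2$ from $D_1(t_0)\cup D_2(t_0)$. Its end point is joined to $x_\Gamma$ by a fixed path in $G$. During $[t_0,t]$ the interfaces move by at most $C\tau^\rho=o(r)$. Thus $f$ vanishes, at all times up to $t$, in a connected neighborhood of the segment and the path. Lemma \ref{LB} gives $w(t,x)=0$.

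We now compute $w(t,x)$ from formula \eqref{sub}. For the part $\one_Bf_0$, all contributions have the same sign. We keep only those with $\delta_0r^2/2<\sigma<\delta_0r^2$, time lag less than $\tau/2$, and integration point in $B(x_*,r)$, where $\delta_0$ is a small constant. By \eqref{eta}, \eqref{gauss} and (ii),
\[
|\Res(\one_Bf_0)(t,x)|\geq c\theta r^2.
\]
For $x'\notin B$ we have $p_\sigma(x,x')\leq C\sigma$. Hence \eqref{eta} and (iii) give
\[
|\Res(\one_{\Omega\setminus B}f_0)(t,x)|\leq C\theta\int_0^\infty\sigma e^{-\sigma/r^2}d\sigma\leq C\theta r^4.
\]
Finally $\norm{w-v}_t\leq C\theta r^4$ by \eqref{wv} and (iii). So $w(t,x)\neq0$ for small $\tau$, a contradiction.
\end{proof}

\medskip
\noindent\textbf{Step 1: the sets coincide at time $t_0$.}
If they do not, Lemma \ref{exposed} provides an exposed point $x_*$, say of $D_1(t_0)$; the other case is the same. A small ball $B$ centered at $x_*$ does not meet $D_2(s)$ for $t_0\leq s\leq t$. Since $\partial D_1(t_0)$ is $C^1$ and the interface moves by $o(r)$, the set $D_1(s)\cap B(x_*,r)$ contains a ball of radius $r/8$. Together with \eqref{wv}, this gives (i)--(iii) with $\theta=1$, contrary to Lemma \ref{sign}.

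\medskip
\noindent\textbf{Step 2: the interfaces as graphs.}
Let $S=\partial D_1(t_0)=\partial D_2(t_0)$. If $S$ is empty, both regions remain empty for a short time and we are done. Otherwise choose a smooth vector field $X$ which is transversal to $S$ and points outward. The map $\Phi(y,\xi)=y+\xi X(y)$ is a $C^1$ diffeomorphism from $S\times(-\delta,\delta)$ onto a neighborhood of $S$. For small $\tau$ the regions do not change outside this neighborhood. Inside it, the implicit function theorem gives
\[
D_j(s)=\{\Phi(y,\xi):\xi<h_j(s,y)\},\qquad t_0\leq s\leq t,
\]
where
\begin{equation}\label{graph}
h_j(t_0,\cdot)=0,\quad|h_j(s,y)-h_j(s',y)|\leq C|s-s'|^\rho,\quad\sup|\nabla_yh_j|\to0\ \text{ as }\tau\to0.
\end{equation}
In particular $\Omega\setminus(\overline{D_1(s)}\cup\overline{D_2(s)})$ is homeomorphic to $\Omega\setminus\overline{D_1(t_0)}$, hence connected. Put
\[
h=h_1-h_2,\qquad\ell=\max_{[t_0,t]\times S}|h|\leq C\tau^\rho.
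\]
We must prove that $\ell=0$ for some $\tau>0$. Assume that $\ell>0$ for all small $\tau$.

\medskip
\noindent\textbf{Step 3: analytic families.}
Here we take for $X$ an extension of the unit normal of $S$, so that $h$ is real analytic. There are then an integer $n\geq1$ and a continuous function $a\not\equiv0$ on $S$ such that
\[
h(s,y)=(s-t_0)^n\big(a(y)+O(s-t_0)\big).
\]
Choose $x_*\in S$ with $a(x_*)\neq0$ and put $\theta=\tau^n/r$, with $r=\tau^{\alpha/2}$. Conditions (i) and (ii) of Lemma \ref{sign} hold, and $|E(s)|\leq C\tau^n\leq C\theta$. The layer $E(s)$ has thickness at most $C\tau^n$ and is swept out by the uniformly Lipschitz graphs of $h_2+\lambda h$, $0\leq\lambda\leq1$. Integrating the Gaussian bound \eqref{gauss} over these graphs, we find $\int_{E(s)}p_\sigma(x,x')dx'\leq C\tau^n\sigma^{-1/2}$. Therefore
\[
\norm{w}_t\leq2\norm{v}_t\leq C\tau^n\int_0^\infty\sigma^{-1/2}e^{-\sigma/r^2}d\sigma\leq C\theta r^2.
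\]
This contradicts Lemma \ref{sign} and settles the analytic case. From now on either $\alpha=1$, or both families are spreading.

\medskip
\noindent\textbf{Step 4: an upper bound.}
We claim that
\begin{equation}\label{outside}
w(s,\cdot)=0\quad\text{in }\Omega\setminus(D_1(s)\cup D_2(s)),\qquad t_0<s\leq t.
\end{equation}
For spreading families, $f$ vanishes in this set at all times up to $s$. If $\alpha=1$, then $f$ vanishes on each of its subsets at positive distance from the regions, during a short time interval ending at $s$. In both cases \eqref{outside} follows from Lemma \ref{LB}, the connectedness established in Step 2, and the continuity of $w$.

Let $M=\norm{w}_t$. Since $f$ is bounded, Lemma \ref{LA}(ii) gives $\norm{\nabla w}_t\leq CM^{1/2}$. Every point of $E(s)$ is joined by a segment of length at most $C\ell$ to a point where \eqref{outside} holds. Thus $|w|\leq C\ell M^{1/2}$ on $E(s)$, and by \eqref{wv}
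\[
|v|\leq C\ell M^{1/2}+C\tau^\alpha M\quad\text{wherever }f_0\neq0.
\]
By Lemma \ref{LA}(iii), this bound holds in all of $(0,t)\times\Omega$. Since $M\leq2\norm{v}_t$, we obtain for small $\tau$
\begin{equation}\label{upper}
M\leq C\ell^2.
\end{equation}

\medskip
\noindent\textbf{Step 5: a lower bound.}
Choose $(t_*,y_*)\in[t_0,t]\times S$ with $|h(t_*,y_*)|=\ell$, and let $x_*=\Phi(y_*,h_1(t_*,y_*))$. Let $\Lambda$ be a large number, and now put $r=\Lambda\ell$. The constants $c,C$ below are independent of $\Lambda$, while the required smallness of $\tau$ depends on it.

Since $\ell\leq C(t_*-t_0)^\rho$ and $2\rho/\alpha>1$, the interval $J=(t_*-r^{2/\alpha},t_*)$ is contained in $(t_0,t)$ for small $\tau$. By \eqref{graph}, for $s\in J$ and $|y-y_*|\leq Cr$,
\[
|h_j(s,y)-h_j(t_*,y_*)|\leq o(1)\,r+Cr^{2\rho/\alpha}\leq\ell/4
\]
if $\tau$ is small. At these points $h$ has a constant sign and $|h|\geq\ell/2$. It follows that $f_0$ does not change sign in $J\times B(x_*,r)$. For $\Lambda$ large it also follows that
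\[
|E(s)\cap B(x_*,r/2)|\geq c\,\ell r^{d-1},\qquad s\in J.
\]
Fix nonnegative functions $\psi_1\in C_0^\infty(0,1)$, $\psi_1\not\equiv0$, and $\psi_2\in C_0^\infty(B(0,1))$ with $\psi_2=1$ on $B(0,1/2)$. Testing \eqref{weak} for $v$ against
\[
\psi(s,x)=\psi_1\big((t_*-s)/r^{2/\alpha}\big)\,\psi_2\big((x-x_*)/r\big)
\]
gives
\[
\iint f_0\psi=\iint v\,(D_-^\alpha\psi+\A\psi),\qquad D_-^\alpha\psi(s)=-\frac1{\Gamma(1-\alpha)}\int_s^\infty\frac{\partial_t\psi(s')}{(s'-s)^\alpha}\,ds',
\]
where $D_-^1=-\partial_t$. The function $D_-^\alpha\psi$ vanishes for $s\geq t_*$. It is integrable, since for $\alpha<1$ it decays like $|s|^{-1-\alpha}$ as $s\to-\infty$. By scaling, $\norm{D_-^\alpha\psi+\A\psi}_{L^1(\R^{1+d})}\leq Cr^{d-2+2/\alpha}$. Hence
\[
c\,\ell r^{d-1+2/\alpha}\leq CMr^{d-2+2/\alpha},\qquad\text{that is,}\qquad M\geq c\Lambda\ell^2.
\]
Choosing first $\Lambda$ large and then $\tau$ small, we contradict \eqref{upper}. Theorem \ref{T1} is proved.\qed

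\subsection{Application to sources and potentials}

\begin{proof}[Proof of Corollary \ref{C1}]
Part (i) is the case $H=R$. For (ii) we take $H=-qu$, and we need only show that $u>0$. Let $\mu=\norm{q}_{L^\infty}$ and let $z$ solve $(\partial_t^\alpha+\A+\mu)z=0$ with the data $(u_0,g)$. If $c_0>0$ is a lower bound for the data, the maximum principle \cite{Za} gives $z\geq c_0E_{\alpha,1}(-\mu t^\alpha)>0$, where $E_{\alpha,1}$ is the Mittag-Leffler function. With the positive operator $\Res_\mu$ of the Appendix, we have $u=z+\Res_\mu[(\mu-q\one_D)u]$. All terms of the Neumann series for this Volterra equation are nonnegative, so $u\geq z$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection{The solution near the initial time}
For $x'\in\Omega$ and $\varepsilon>0$, we consider the rescaled solution
\begin{equation}\label{resc}
\hat u(s,z)=\varepsilon^{-1/2}\big(u(\varepsilon s,x'+\varepsilon^{1/2}z)-u_0(x')\big),\qquad0\leq s\leq1.
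\end{equation}
It solves the same equation, for the inclusion defined by $\varepsilon^{-1/2}\varphi(\varepsilon s,x'+\varepsilon^{1/2}z)$. The derivatives of this defining function are bounded uniformly for small $\varepsilon$. Let $I(\lambda)=\int_\lambda^\infty\operatorname{erfc}$, and put
\[
U(s,\xi)=\xi+2(1-\sqrt k)\sqrt s\,I\Big(\frac{|\xi|}{2\sqrt{as}}\Big),\qquad a=k\ \text{ for }\xi<0,\quad a=1\ \text{ for }\xi>0.
\]
This function is continuous, solves $\partial_sU=a\partial_\xi^2U$ for $\xi\neq0$, and satisfies $U(0,\xi)=\xi$. Since $I'(0)=-1$,
\[
\partial_\xi U(s,0^-)=k^{-1/2},\qquad\partial_\xi U(s,0^+)=k^{1/2}.
\]
So $U$ solves the one-dimensional transmission problem.

\begin{lem}\label{layer}
Let $D$ be a smooth family, let $K\subset\Omega$ be compact, and put $L=\norm{u_0}_{C^1}+\norm{g}_{L^\infty}$.
\begin{enumerate}
\item[(i)] We have $|\nabla u|\leq CL$ on $(0,T]\times K$. For $x'\in K$ and small $\varepsilon$, all derivatives of $\hat u^i$ and $\hat u^e$ are uniformly bounded on compact subsets of $(0,1]\times\R^d$.
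\item[(ii)] Let $(\varepsilon,x')\in\Sigma$ tend to $(0,x_*)$, and let $\nu=\nu(0,x_*)$. Then $\hat u$ converges to
\[
\nabla'u_0(x_*)\cdot z+\partial_\nu u_0(x_*)\,U(s,z\cdot\nu),
\]
locally uniformly for $s>0$, together with all derivatives on each side of the interface. In particular $N-k^{-1/2}\partial_\nu u_0\to0$ uniformly on $\partial D(t)$ as $t\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
For $x'\in K$, let $\bar u$ solve the equation in the whole space with initial value $|x-x'|$. By the two-sided Gaussian bounds of Aronson \cite{Ar}, $\bar u$ is comparable to $|x-x'|+\sqrt t$. The maximum principle in $Q$ then gives
\[
|u(t,x)-u_0(x')|\leq CL\bar u(t,x)\leq CL(|x-x'|+\sqrt t).
\]
Thus $|\hat u|\leq CL(|z|+\sqrt s)$, and (i) follows from (R). In (ii) the rescaled interfaces converge smoothly to the fixed hyperplane $z\cdot\nu=0$. Every subsequential limit of $\hat u$ solves the transmission problem for this hyperplane and has linear growth. It has the initial value $\nabla u_0(x_*)\cdot z$, because $|\hat u(s,z)-\hat u(0,z)|\leq CL\sqrt s$. Such a solution is unique \cite{Ar}, so it is the stated one.
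\end{proof}

\subsection{Two nearby interfaces}
Let $t_0<T$ be such that $D_1=D_2$ on $[0,t_0]$. For $t$ slightly larger than $t_0$ and $s\leq t$ we can write
\[
\partial D_2(s)=\{y+h(s,y)\nu(s,y):y\in\partial D_1(s)\},
\]
where $h$ is smooth on the interface $\Sigma_1$ of $D_1$ and vanishes for $s\leq t_0$. Put $\ell(t)=\max_{s\leq t}|h|$, and let $u_1,u_2$ be the two solutions for one of the experiments. The complement of $\overline{D_1(s)}\cup\overline{D_2(s)}$ is connected, so $u_1=u_2$ there by Lemma \ref{LB}. Lemma \ref{layer}(i) then gives $|u_1-u_2|\leq C\ell(t)$ on and between the interfaces. In $D_1\cap D_2$ the difference solves the heat equation with coefficient $k$ and zero initial value. By the maximum principle,
\begin{equation}\label{lin}
|u_1-u_2|\leq C\ell(t)\quad\text{in }(0,t]\times\Omega.
\end{equation}

We write $F=O(\ell^{\gamma-})$ if $F$ and each of its derivatives are bounded by $C_\delta\ell^{\gamma-\delta}$ for every $\delta>0$. By interpolation, this holds as soon as all derivatives of $F$ are bounded and $|F|\leq C_\delta\ell^{\gamma-\delta}$. The following lemma is local, so that it also applies after the rescaling \eqref{resc}.

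\begin{lem}\label{obl}
Consider a cylinder in which $u_1=u_2$ outside $D_1\cup D_2$ and $|h|+|u_1-u_2|\leq C\ell$, with $\ell$ small. Suppose that in this cylinder the derivatives of every order of $\varphi_j,u_j^i,u_j^e$ are bounded, and that $|\nabla_x\varphi_j|\geq c$ on the interfaces. Extend $u_j^i$ and $u_j^e$ smoothly across the interfaces, keeping such bounds, and put $W=u_2^i-u_1^i$. Then, in any smaller cylinder with the same final time, $|W|\leq C\ell$ in $D_1$ and
\begin{align}
(\partial_t-k\Delta)W&=O(\ell^{2-})&&\text{in }D_1,\label{e1}\\
W&=(k-1)Nh+O(\ell^{2-})&&\text{on }\Sigma_1,\label{e2}\\
k\partial_\nu W&=(k-1)V\cdot\nabla'h+bh+O(\ell^{2-})&&\text{on }\Sigma_1.\label{e3}
\end{align}
Here $N$ and $V$ refer to $u_1$, and $b=-\partial_\nu^2(ku_1^i-u_1^e)$. The constants depend only on $k$, the cylinders and the assumed bounds.
\end{lem}
\begin{proof}
In $D_1\cap D_2$ we have $W=u_2-u_1$. The points of $D_1\setminus D_2$ are within $C\ell$ of the interface $\Sigma_2$, on which $u_2^i=u_2^e$. Hence $|W|\leq C\ell$ in $D_1$. By interpolation, $h$ and $W|_{\overline{D_1}}$ are $O(\ell^{1-})$. The smooth function $(\partial_t-k\Delta)u_2^i$ vanishes in $D_2$, so it is $O(\ell^2)$ in $D_1$. This gives \eqref{e1}. In the same way $u_2^e-u_1^e$ vanishes outside $D_1\cup D_2$, so this function and its gradient are $O(\ell^2)$ on $\Sigma_2$.

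Let $y\in\partial D_1(s)$ and $\tilde y=y+h\nu$. By Taylor's formula along the normal, the values of $W$ and $\nabla W$ at $\tilde y$ differ from those at $y$ by $O(\ell^{2-})$. Since $u_2^i=u_2^e$ at $\tilde y$,
\[
W(\tilde y)=(u_1^e-u_1^i)(\tilde y)+O(\ell^2)=h\,\partial_\nu(u_1^e-u_1^i)(y)+O(\ell^2).
\]
As $\partial_\nu u_1^e=kN$, this proves \eqref{e2}.

The set $\partial D_2(s)$ has at $\tilde y$ a normal vector $n=\nu-\nabla'h+O(\ell^{2-})$, and $(k\nabla u_2^i-\nabla u_2^e)\cdot n=0$ there. With $Z=k\nabla u_1^i-\nabla u_1^e$, this becomes
\[
k\nabla W(\tilde y)\cdot n=-Z(\tilde y)\cdot n+O(\ell^2).
\]
The left-hand side equals $k\partial_\nu W(y)+O(\ell^{2-})$. The transmission conditions for $u_1$ give $Z(y)=(k-1)V$. Therefore $Z(\tilde y)\cdot n=-bh-(k-1)V\cdot\nabla'h+O(\ell^{2-})$, and \eqref{e3} follows.
\end{proof}

\subsection{Completion of the proof}
Let $t_0$ be the largest number such that $D_1=D_2$ on $[0,t_0)$, and suppose that $t_0<T$. In case (a) we have $t_0\geq t_1$.

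\medskip
\noindent\textbf{Step 1: $t_0>0$ is impossible.}
Suppose that $t_0>0$. By continuity the sets also coincide at time $t_0$. Let $t>t_0$ be close to $t_0$ and put $\ell=\ell(t)$. By (R) and \eqref{lin}, Lemma \ref{obl} applies to each experiment, on the time interval $(t_0/2,t]$ and in a neighborhood of the inclusions, with constants independent of $t$. The resulting functions $W_l$ vanish in $D_1$ for $s\leq t_0$.

Fix $l$ and omit it for a moment. Multiplying \eqref{e1} by $W$ and using the boundedness of the velocity of the interface, we get
\[
\frac12\frac d{ds}\int_{D_1(s)}W^2+k\int_{D_1(s)}|\nabla W|^2\leq\int_{\partial D_1(s)}kW\partial_\nu W+C\int_{\partial D_1(s)}W^2+C_\delta\ell^{3-\delta}.
\]
By \eqref{e2}, \eqref{e3} and an integration by parts on the closed surface $\partial D_1(s)$,
\begin{align*}
\int_{\partial D_1(s)}kW\partial_\nu W&\leq\int_{\partial D_1(s)}\Big(\frac{(k-1)^2}2NV\cdot\nabla'(h^2)+(k-1)bNh^2\Big)+C_\delta\ell^{3-\delta}\\
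&\leq\int_{\partial D_1(s)}\Big(-\frac{(k-1)^2}2V\cdot\nabla'N+C|N|\Big)h^2+C_\delta\ell^{3-\delta}.
\end{align*}
Condition \eqref{tang} at time $t_0$ and compactness give, for $t_0\leq s\leq t$ and $t$ close to $t_0$,
\[
\sum_l\Big(-\frac{(k-1)^2}2V_l\cdot\nabla'N_l+C|N_l|\Big)\leq-c+C'\sum_lN_l^2.
\]
Moreover $N_l^2h^2\leq CW_l^2+C_\delta\ell^{3-\delta}$ by \eqref{e2}. We sum over $l$ and absorb the boundary integrals of $W_l^2$ by the trace inequality
\[
\int_{\partial D_1(s)}W^2\leq\eta\int_{D_1(s)}|\nabla W|^2+C_\eta\int_{D_1(s)}W^2
\]
with $\eta$ small. This yields
\[
\frac d{ds}\sum_l\int_{D_1(s)}W_l^2+c\int_{\partial D_1(s)}h^2\leq C\sum_l\int_{D_1(s)}W_l^2+C_\delta\ell^{3-\delta}.
\]
By Gronwall's lemma, the $L^2$ norm of $h$ on $\Sigma_1\cap\{s\leq t\}$ is at most $C_\delta\ell^{3/2-\delta}$. All derivatives of $h$ are bounded, so interpolation between $L^2$ and $C^n$, with $n$ large, gives
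\[
\ell(t)\leq C\ell(t)^{5/4}.
\]
Since $\ell(t)\to0$ as $t\downarrow t_0$, we obtain $\ell(t)=0$ for $t$ close to $t_0$, a contradiction. This proves the theorem in case (a). In case (b) it remains to exclude $t_0=0$.

\medskip
\noindent\textbf{Step 2: $D_1(0)=D_2(0)$.}
Let $x_*$ be an exposed point of $D_1(0)$, and fix an experiment. By Lemma \ref{LB}, for small $t>0$ we have $u_1=u_2$ near $x_*$ outside $D_1(t)$. The solution $u_2$ is smooth near $(0,x_*)$. So along $\Sigma_1$ the quantity $kN=\partial_\nu u_1^e=\partial_\nu u_2$ tends to $\partial_\nu u_0(x_*)$ at $(0,x_*)$. By Lemma \ref{layer}(ii) it also tends to $k^{1/2}\partial_\nu u_0(x_*)$. As $k\neq1$, we conclude that
\begin{equation}\label{zero}
\partial_\nu u_{0,l}(x_*)=0,\qquad l=1,\dots,m.
\end{equation}
The same argument gives \eqref{zero} at the exposed points of $D_2(0)$.

By (b), the set $D_1(0)$ has no exposed point. Lemma \ref{exposed} shows that $D_1(0)\subset D_2(0)$, and that all points of $S'=\partial D_2(0)\setminus\overline{D_1(0)}$ are exposed. At the other points of $\partial D_2(0)$ the two boundaries touch and have the same normal, so \eqref{zero} fails there. Thus $S'$ is exactly the subset of $\partial D_2(0)$ where \eqref{zero} holds, and it is both open and closed in $\partial D_2(0)$.

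Suppose that $S'$ is nonempty. A component of $S'$ is a closed connected hypersurface, and it bounds a bounded open set $O$. Since $\R^d\setminus\overline{D_2(0)}$ is connected, we have $O\subset\overline{D_2(0)}$. Then
\[
0=\int_{\partial O}\partial_\nu u_{0,1}=\int_O\Delta u_{0,1}>0,
\]
which is absurd. So $D_2(0)$ has no exposed point either, and $D_1(0)=D_2(0)$.

\medskip
\noindent\textbf{Step 3: $t_0=0$ is impossible.}
The function $h$ is now defined for small times, and $|h(s,y)|\leq Cs$. Suppose that it does not vanish identically on any interval $(0,\delta]$. For large $n$, let $(\varepsilon_n,x_n)\in\Sigma_1$ maximize $|h(s,y)|/\sqrt s$ over $0<s\leq1/n$, and let $\ell_n>0$ be the maximum. Then $\ell_n\to0$, and we may assume that $x_n\to x_*\in\partial D_1(0)$. Choose an experiment with $\partial_\nu u_0(x_*)\neq0$.

We rescale both solutions as in \eqref{resc}, with $(\varepsilon,x')=(\varepsilon_n,x_n)$. By the choice of $\ell_n$ and \eqref{lin}, the rescaled functions satisfy
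\[
|\hat h|+|\hat u_1-\hat u_2|\leq C\ell_n\sqrt s\quad\text{for }0<s\leq1,\qquad|\hat h(1,0)|=\ell_n.
\]
By Lemma \ref{layer}(i), Lemma \ref{obl} applies with $\ell=\ell_n$ on every compact subset of $(0,1]\times\R^d$. By Lemma \ref{layer}(ii), its coefficients converge locally with all derivatives:
\[
\hat N\to N_*=k^{-1/2}\partial_\nu u_0(x_*)\neq0,\qquad\hat V\to V_*=\nabla'u_0(x_*),\qquad\hat b\to0.
\]
The last limit holds because $a\partial_\xi^2U=\partial_sU$ is continuous across $\xi=0$.

Let $Y_n=\hat W/\ell_n$, which is locally bounded. We use \eqref{e2} to eliminate $\hat h$ from \eqref{e3}. Up to errors tending to zero locally with all derivatives, $Y_n$ solves $\partial_sY_n=k\Delta Y_n$ in the rescaled inclusion, with the boundary condition
\[
k\partial_\nu Y_n=\hat V\cdot\nabla'\Big(\frac{Y_n}{\hat N}\Big)+\frac{\hat b\,Y_n}{(k-1)\hat N}.
\]
This is a regular oblique derivative condition. By the local Schauder estimates \cite[Ch.~IV]{LSU}, a subsequence of $Y_n$ converges locally in $C^2$, up to the boundary, for $0<s\leq1$. The limit $Y$ satisfies
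\[
\partial_sY=k\Delta Y\ \text{ for }z\cdot\nu<0,\qquad\beta\cdot\nabla Y=0\ \text{ for }z\cdot\nu=0,\qquad|Y|\leq C\sqrt s,
\]
where $\nu=\nu(0,x_*)$ and $\beta=k\nu-V_*/N_*$.

Write $z=z'+\xi\beta$ with $z'\cdot\nu=0$. For large $C$, the function $\Xi=|z'|^2+(\xi+1)^2+Cs$ is a strict supersolution, tends to infinity with $|z|$, and satisfies $\beta\cdot\nabla\Xi=2$ on the boundary. The maximum principle gives $|Y|\leq\delta\,\Xi$ for every $\delta>0$, so $Y=0$. But \eqref{e2} gives $|Y(1,0)|=|k-1|\,|N_*|\neq0$. This contradiction completes the proof of Theorem \ref{T2}.\qed

\subsection{Application to the choice of experiments}
Fix a smooth family $D$, and write $N[u_0,g]$ for the function $N$ of an experiment. By Lemma \ref{layer}(i),
\begin{equation}\label{cont}
\sup_{\Sigma\cap\{t>0\}}|N[u_0,g]|\leq C(\norm{u_0}_{C^1}+\norm{g}_{L^\infty}).
\end{equation}

\begin{lem}\label{runge}
Let $\psi\in C^\infty(\Sigma)$ vanish near $t=0$, and let $\delta>0$. There is a smooth $g$, supported in $(0,T]\times\Gamma$, such that $|N[0,g]-\psi|<\delta$ on $\Sigma$.
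\end{lem}
\begin{proof}
Extend $D$ and $\psi$ smoothly to a slightly longer time interval $[0,T']$. Enlarge $\Omega$ to a smooth connected domain $\Omega'$ by pushing out a compact part of $\Gamma$. Put
\[
\mathcal O=\{(t,x):0<t<T',\ x\in\Omega'\setminus\overline{D(t)}\},\qquad\mathcal O_0=(0,T')\times(\Omega'\setminus\overline\Omega).
\]
For a smooth source $F$ vanishing near $t=0$, let $N_F$ be the function $N$ of the solution in $\Omega'$ with zero initial and boundary data. We regard it as an element of $C(\Sigma)$, for times $0\leq t\leq T$. By (R) and the maximum principle, $N_F$ depends continuously on $F$ in the $C^\infty$ topology.

First, $\psi$ is a uniform limit of functions $N_F$ with $F\in C_0^\infty(\mathcal O)$. Indeed, let $v^i$ solve $\partial_tv^i=k\Delta v^i$ in $D$, with $\partial_\nu v^i=\psi$ and zero initial value. The surface $\Sigma$ is noncharacteristic. By Borel's lemma there is a smooth $v^e$, vanishing near $t=0$ and near $\partial\Omega'$, such that $v^e=v^i$ and $\partial_\nu v^e=k\psi$ on $\Sigma$, and such that $F=(\partial_t-\Delta)v^e$ vanishes to infinite order on $\Sigma$. Extending $F$ by zero in $D$, we have $N_F=\psi$. After a cutoff near $t=T'$, which does not affect $N_F$, the function $F$ is a limit in $C^\infty$ of elements of $C_0^\infty(\mathcal O)$.

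Next, let $\lambda$ be a measure on $\Sigma$ which annihilates $N_F$ for all $F\in C_0^\infty(\mathcal O_0)$. Then $\zeta:F\mapsto\int N_F\,d\lambda$ is a distribution on $\mathcal O$ which vanishes on $\mathcal O_0$. For $v\in C_0^\infty(\mathcal O)$, the solution with source $(\partial_t-\Delta)v$ is $v$ itself, and its function $N$ is zero. Hence $(\partial_t+\Delta)\zeta=0$, so $\zeta$ is smooth and analytic in $x$. The time slices of $\mathcal O$ are connected, and therefore $\zeta=0$. The first part gives $\int\psi\,d\lambda=0$. By the Hahn--Banach theorem, $|N_F-\psi|<\delta$ for some $F\in C_0^\infty(\mathcal O_0)$. We take for $g$ the trace of the corresponding solution on $\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
(i) Let $\chi$ solve $\Delta\chi=1$ in $D(0)$ with $\chi=0$ on $\partial D(0)$. By Hopf's lemma, $\partial_\nu\chi>0$. Extend $\chi$ smoothly, and choose a smooth function $\Psi$ with $\Delta\Psi>0$ on $\overline\Omega$ and $\Delta\Psi=\Delta\chi$ near $\overline{D(0)}$. The complement of $\overline{D(0)}$ is connected, so Runge's theorem gives a harmonic polynomial $P$ close to $\chi-\Psi$ in $C^1(\overline{D(0)})$. Then $u_0=\Psi+P$ satisfies $\Delta u_0>0$ on $\overline\Omega$ and $\partial_\nu u_0>0$ on $\partial D(0)$.

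Take any compatible boundary datum $g_0$. By Lemma \ref{layer}(ii), $N[u_0,g_0]\geq c>0$ for small $t$. We can therefore choose a smooth $\psi$, vanishing near $t=0$, with $N[u_0,g_0]+\psi\geq c$ for all $t>0$. Lemma \ref{runge} gives $g$ with $N[u_0,g_0+g]\geq c/2$. Thus hypothesis (b) of Theorem \ref{T2} holds with $m=1$. By \eqref{cont} it also holds for all nearby experiments.

(ii) The initial requirements in (b) are satisfied for every $D$. It suffices to show that the set of boundary data for which $\inf\sum_lN_l^2>0$ on $\Sigma\cap\{t>0\}$ is open and dense. It is open by \eqref{cont}. Let $(g_l)$ be given. By Lemma \ref{layer}(ii), $\sum_lN_l^2\geq c$ on some interval $(0,t_1]$. By Lemma \ref{runge}, there is $g_*$ such that $N_*=N[0,g_*]$ is positive for $t_1\leq t\leq T$.

Replace each $g_l$ by $g_l+s_lg_*$, where $s\in\R^{d+1}$ is small. By \eqref{cont} a positive lower bound persists on $(0,t_1]$. For $t\geq t_1$, the new functions $N_l+s_lN_*$ have a common zero only if $s$ lies in the image of the smooth map
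\[
-N_*^{-1}(N_1,\dots,N_{d+1}):\Sigma\cap\{t\geq t_1\}\longrightarrow\R^{d+1}.
\]
Since $\Sigma$ has dimension $d$, this image has measure zero, and density follows.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $A$ be the Dirichlet realization of $\A$, and let $p_\sigma(x,x')\geq0$ be the kernel of $e^{-\sigma A}$. We use the classical bounds \cite{Ar,LSU}
\begin{equation}\label{gauss}
\begin{gathered}
p_\sigma(x,x')\leq C\sigma^{-d/2}e^{-c|x-x'|^2/\sigma},\qquad\norm{\nabla e^{-\sigma A}F}_{L^\infty}\leq C\sigma^{-1/2}\norm{F}_{L^\infty},\\
p_\sigma(x,x')\geq c\,\sigma^{-d/2}\quad\text{if }x,x'\in K,\ \ |x-x'|^2\leq C_0\sigma,\ \ \sigma\leq1.
\end{gathered}
\end{equation}
Here $K\subset\Omega$ is compact, and the last constant depends on $K$ and $C_0$.

Let $\eta_\sigma$ be the probability measure on $[0,\infty)$ whose Laplace transform is $e^{-\sigma p^\alpha}$. For $\alpha=1$ it is the Dirac mass at $\sigma$. Chebyshev's inequality, with $p=1/\tau$, gives
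\begin{equation}\label{eta}
\eta_\sigma([0,\tau])\leq e^{1-\sigma\tau^{-\alpha}},\qquad\eta_\sigma([\tau,\infty))\leq2\sigma\tau^{-\alpha}.
\end{equation}
For $\mu\geq0$ define
\begin{equation}\label{sub}
\Res_\mu f(t,x)=\int_0^\infty e^{-\mu\sigma}\int_{[0,t]}\int_\Omega p_\sigma(x,x')f(t-s,x')\,dx'\,\eta_\sigma(ds)\,d\sigma.
\end{equation}
After Laplace transformation in time, this operator becomes $(p^\alpha+\mu+A)^{-1}$. In particular $\Res_0=\Res$. The operators $\Res_\mu$ are the resolvents of a strongly continuous, positivity preserving contraction semigroup on $L^2(Q)$, which is also contractive on $L^\infty(Q)$. Hence $\Res-\Res_\mu=\mu\Res\Res_\mu=\mu\Res_\mu\Res$, and $\mu\Res_\mu$ tends strongly to the identity in $L^2(Q)$ as $\mu\to\infty$.

\begin{alem}\label{LA}
Let $f\in L^\infty(Q)$ vanish for $t<t_0$, and let $w=\Res f$. Then $w$ is continuous on $\overline Q$, and for $t_0<t\leq T$:
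\begin{enumerate}
\item[(i)] $\norm{w}_t\leq C(t-t_0)^\alpha\norm{f}_t$;
\item[(ii)] $\norm{\nabla w}_t\leq C\norm{w}_t^{1/2}\norm{f}_t^{1/2}$;
\item[(iii)] if $|w|\leq m$ almost everywhere on the subset of $(0,t)\times\Omega$ where $f\neq0$, then $\norm{w}_t\leq m$.
\end{enumerate}
\end{alem}
\begin{proof}
Formula \eqref{sub} expresses $w$ as the time convolution of $f$ with an integrable kernel whose values are bounded operators from $L^\infty(\Omega)$ to $C(\overline\Omega)$. So $w$ is continuous, and (i) follows from \eqref{eta}. For $\mu>0$ we have $w=\Res_\mu(f+\mu w)$, and \eqref{gauss} gives
\[
\norm{\nabla w}_t\leq C\mu^{-1/2}(\norm{f}_t+\mu\norm{w}_t).
\]
Optimizing in $\mu$ proves (ii).

For (iii) we work on $(0,t)\times\Omega$ with the convex function $\Theta(z)=(|z|-m)_+^2$. The operator $\mu\Res_\mu$ has a positive kernel of mass at most one, $\Theta(0)=0$, and $\mu\Res_\mu w=w-\Res_\mu f$. Jensen's inequality and convexity give
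\[
\mu\Res_\mu\Theta(w)\geq\Theta(w-\Res_\mu f)\geq\Theta(w)-\Theta'(w)\Res_\mu f.
\]
Applying $\mu\Res$ and using the resolvent identity, we get $\mu\Res_\mu\Theta(w)\leq\Res[\Theta'(w)\,\mu\Res_\mu f]$. As $\mu\to\infty$ this becomes $\Theta(w)\leq\Res[\Theta'(w)f]=0$.
\end{proof}

The last lemma is known: it is classical for $\alpha=1$, and for fractional orders see \cite{LN}. We include a short proof, based on the familiar device of adding a variable (compare \cite{Li}).

\begin{alem}\label{LB}
Let $G\subset\Omega$ be a connected open set containing $\Omega\cap B(x_\Gamma,\delta)$, where $\partial\Omega\cap B(x_\Gamma,\delta)\subset\Gamma$. Let $0\leq t'<t\leq T$, and let $w\in L^2(t',t;H^2(G))$ be continuous on $[t',t]\times G$, with $w=\partial_\nu w=0$ on $\partial\Omega\cap B(x_\Gamma,\delta)$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\alpha=1$ and $\partial_tw+\A w=0$ in $(t',t)\times G$;
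\item[(ii)] $t'=0$, and the extension of $w$ by zero satisfies $\partial_tI^{1-\alpha}w+\A w=0$ in $(-\infty,t)\times G$.
\end{enumerate}
Then $w(t,\cdot)=0$ in $G$.
\end{alem}
\begin{proof}
Let $0<\varepsilon<t-t'$. Choose $\chi\in C_0^\infty(0,\varepsilon)$, nonnegative and of integral one, with $|\chi^{(n)}|\leq C^{n+1}(n!)^{3/2}$ for all $n$. Put $\chi_n=I^{(1-\alpha)n}\chi^{(n)}$, and let $w_n=(\chi_n*w)(t,\cdot)$ be the time convolution evaluated at $t$. In case (i) it involves only times in $(t-\varepsilon,t)$. In both cases
\[
\A w_n=-w_{n+1}\ \text{ in }G,\qquad\norm{w_n}_{H^2(G)}\leq C^{n+1}(n!)^{3/2}.
\]
The series
\[
Z(x,y)=\sum_{n\geq0}\frac{(-1)^ny^{2n}}{(2n)!}\,w_n(x)
\]
therefore converges in $H^2(G)$ for all $y\in\R$, and may be differentiated term by term. It solves the elliptic equation $(-\partial_y^2+\A)Z=0$ in $G\times\R$, and its Cauchy data vanish on an open part of the boundary. By elliptic unique continuation $Z=0$, so $(\chi*w)(t,\cdot)=0$ in $G$. Letting $\varepsilon\to0$ finishes the proof.
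\end{proof}

\end{document}
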